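# A short proof of the projection error estimate in Dunkl–Sobolev norms on the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benavides and Figueroa proved that, for the weight $(1-|x|^2)^\alpha\prod_j|x_j|^{\gamma_j}$ on the unit ball, the $L^2$ projection onto polynomials of degree at most $N$ has error $O(N^{2r-1/2-l})$ as a map from the Dunkl–Sobolev space $H^l$ to $H^r$. We give a short, self-contained proof for the full range of parameters. It applies one Green formula to three vector fields, and it yields a stronger estimate. We also show that the exponent is sharp for all $1\le r\le l$.

## 1. Introduction

### Notation and statement

Fix $d\ge1$, $\alpha>-1$ and $\gamma\in(-1,\infty)^d$. On the unit ball $B\subset\mathbb R^d$ put
$$w=1-|x|^2,\qquad h=\prod_{j=1}^d|x_j|^{\gamma_j},\qquad \langle f,g\rangle_\beta=\int_B fg\,w^\beta h\,dx\quad(\beta>-1).$$
The corresponding space, norm and orthogonality relation are written $L^2_\beta$, $\|\cdot\|_\beta$ and $\perp_\beta$.

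Let $\Pi_n$ be the space of polynomials of degree at most $n$, with $\Pi_n=\{0\}$ for $n<0$. Let $V_k^\beta$ be the orthogonal complement of $\Pi_{k-1}$ in $\Pi_k$ for $\langle\cdot,\cdot\rangle_\beta$. Let $S_n$ be the orthogonal projector of $L^2_\alpha$ onto $\Pi_n$, and put
$$E_n(f)=\|f-S_nf\|_\alpha .$$

The Dunkl operators are
$$D_jf(x)=\partial_jf(x)+\frac{\gamma_j}{2}\,\frac{f(x)-f(\sigma_jx)}{x_j},$$
where $\sigma_j$ changes the sign of $x_j$. We write $D^kf$ for the array of all $D_{j_1}\cdots D_{j_k}f$, and $D\cdot F=\sum_jD_jF_j$ for a vector field $F$. For arrays, inner products are summed over the entries. Projectors, membership in $\Pi_n$ and orthogonality to $\Pi_n$ are understood entrywise.

As in [1], $H^l$ is the completion of $C^l(\overline B)$ in the norm
$$\|u\|_{H^l}=\Big(\sum_{k=0}^l\|D^ku\|_\alpha^2\Big)^{1/2}.$$
The natural maps $H^l\to H^k$ and $u\mapsto D^ku\in L^2_\alpha$, for $0\le k\le l$, are defined by continuity. Constants $c,C>0$ may depend on $d$, the weight parameters and the orders of differentiation, but never on a function or a polynomial degree.

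**Theorem 1.** *Let $1\le r\le l$ be integers. For all $u\in H^l$ and $N\ge1$,*
$$\|u-S_Nu\|_{H^r}\le C\,N^{2r-1/2-l}\,\|u\|_{H^l}.\tag{1}$$
*For $N\ge l$ one has, more precisely,*
$$\|u-S_Nu\|_{H^r}\le C\,N^{2r-1/2-l}\,E_{N-l}(D^lu).\tag{2}$$

### Previous results

Estimate (1) is the main theorem of Benavides and Figueroa [1]. For $\gamma=0$ it was proved earlier on the interval by Canuto and Quarteroni [2] and Guo [7], and on the disk and the ball by Figueroa [4, 5]. Xu [11] obtained the form (2) for Jacobi weights on the interval.

The simplest earlier argument I know is the basis-free one of [5]. Its adaptation in [1] is the only proof I know for general $\gamma$. That proof has two parts.

* **The $L^2$ estimate.** The eigenvalue equation for the orthogonal polynomials is taken from [3]. A long computation rewrites it in terms of the angular operators $x_iD_j-x_jD_i$, which need their own integration by parts. The estimate then follows by means of an auxiliary Hilbert space and powers of the operator, with even and odd orders treated separately.
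* **The derivative estimate.** Identities between projectors turn the commutator $D_jS_N-S_ND_j$ into a telescoping sum. This settles $r=1$. A Markov inequality and an induction on higher commutators give general $r$.

### What is new

Both parts are replaced by shorter arguments.

1. The $L^2$ estimate follows by iterating the inequality $E_n(f)\le C(n+1)^{-1}E_{n-1}(Df)$. We prove it with the form $|Df|^2-(x\cdot Df)^2$, whose eigenvalues can be read off from monomials. No angular operators, auxiliary space or quoted eigenvalue equation are needed.
2. Derivatives of any order $k$ are estimated directly. The polynomial $D^kS_Nu-S_{N-k}D^ku$ has at most $2k$ orthogonal components for the weight $w^{\alpha+k}h$. Returning to the weight $w^\alpha h$ therefore costs $N^{1/2}$ for the first power of $w$ and $N$ for each further power. No telescoping, Markov inequality or commutator induction is needed.

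Section 2 is the whole proof of Theorem 1. Beyond calculus and linear algebra, it uses only the identity theorem for holomorphic functions and the Weierstrass theorem that polynomials are dense in $C^l(\overline B)$. Section 3 is a supplement proving sharpness for all parameters. To my knowledge, both this and (2) are new in this generality.

Some ingredients are known and are reproved here. Lemma 1 rests on the standard skew-symmetry of Dunkl operators [3]. Lemma 2 and identity (5) correspond to [1, Propositions 3.3 and 4.7] and go back to [5]. Passing from such identities to Schur-type inequalities is also the method of [6]. For $\gamma=0$, the operator $L$ below is the classical operator on the ball (see [8, §3]), and Lemma 4 is close to an estimate of Piñar and Xu [9].

## 2. Proof of Theorem 1

On monomials,
$$D_jx^a=[a_j]_j\,x^{a-e_j},\qquad [k]_j=\begin{cases}k,&k\text{ even},\\ k+\gamma_j,&k\text{ odd}.\end{cases}\tag{3}$$
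In particular $D_j\Pi_n\subset\Pi_{n-1}$.

**Lemma 1 (Green formula).** *Let $\beta>-1$. Let $f,\varphi$ be polynomials and let $F$ be a polynomial vector field with $x\cdot F=w\varphi$. Then*
$$\langle Df,F\rangle_\beta=\langle f,\;2\beta\varphi-D\cdot F\rangle_\beta.\tag{4}$$

*Proof.* We claim that $\int_B(vD_jf+fD_jv)\,h\,dx=0$ whenever $v\in C^1(\overline B)$ vanishes on $\partial B$. By linearity, assume that each of $f,v$ is even or odd in $x_j$. If their parities agree, the integrand is odd in $x_j$ and the claim holds. Otherwise $fv$ is odd in $x_j$, and
$$(vD_jf+fD_jv)\,|x_j|^{\gamma_j}=\partial_j\big(fv\,|x_j|^{\gamma_j}\big)\qquad(x_j\neq0).$$
The function $fv|x_j|^{\gamma_j}$ vanishes on $\partial B$. It is $O(|x_j|^{1+\gamma_j})$, so it also tends to $0$ as $x_j\to0$. Integrating first in $x_j$ proves the claim.

For $\beta>1$, take $v=w^\beta F_j$ and sum over $j$. Since $w$ is even in each variable,
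$$D\cdot(w^\beta F)=w^\beta D\cdot F-2\beta w^{\beta-1}x\cdot F=w^\beta(D\cdot F-2\beta\varphi),$$
which gives (4). Both sides of (4) are holomorphic in $\beta$ on $\operatorname{Re}\beta>-1$, because $|w^\beta|h\le w^{\beta_0}h\in L^1(B)$ when $\operatorname{Re}\beta\ge\beta_0>-1$. Hence (4) holds for all $\beta>-1$. ∎

Each of the next three lemmas comes from one choice of $F$.

**Lemma 2.** *Let $\beta>-1$. If $g$ is a polynomial and $g\perp_\beta\Pi_n$, then $Dg\perp_{\beta+1}\Pi_{n-1}$.*

*Proof.* For $p\in\Pi_{n-1}$, take $F=wp\,e_j$ in (4):
$$\langle D_jg,p\rangle_{\beta+1}=\langle g,\;2\beta x_jp-D_j(wp)\rangle_\beta .$$
The right side vanishes because $2\beta x_jp-D_j(wp)\in\Pi_n$. ∎

**Lemma 3 (removing one power of $w$).** *Let $\beta>-1$, $n\ge0$ and $m\ge1$. If $q\in\Pi_n$ and $q\perp_{\beta+1}\Pi_{n-m}$, then*
$$\|q\|_\beta\le C\sqrt{m(n+1)}\;\|q\|_{\beta+1},$$
*with $C$ independent of $m$ and $n$. With $m=n+1$, this applies to every $q\in\Pi_n$.*

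*Proof.* Put $s=d+\sum_j\gamma_j>0$ and let $p\in V_k^{\beta+1}$. In (4) take $f=p^2$ and $F=wx$, so that $\varphi=1-w$ and $D\cdot F=sw-2(1-w)$. The function $x_jD_jf-x_j\partial_jf$ is odd in $x_j$ and so integrates to zero. We obtain
$$2\langle x\cdot\nabla p,\,p\rangle_{\beta+1}=(2\beta+2)\|p\|_\beta^2-(2\beta+2+s)\|p\|_{\beta+1}^2 .$$
Since $x\cdot\nabla p-kp\in\Pi_{k-1}$, the left side equals $2k\|p\|^2_{\beta+1}$. Thus
$$\|p\|_\beta^2=\Big(1+\frac{2k+s}{2\beta+2}\Big)\|p\|_{\beta+1}^2.\tag{5}$$
By hypothesis, $q$ is a sum of at most $m$ components $p_k\in V_k^{\beta+1}$, with $n-m<k\le n$. By Cauchy–Schwarz and (5),
$$\|q\|_\beta^2\le m\sum_k\|p_k\|_\beta^2\le Cm(n+1)\sum_k\|p_k\|^2_{\beta+1}=Cm(n+1)\|q\|_{\beta+1}^2.\qquad∎$$

**Lemma 4 (Jackson inequality).** *For every polynomial $f$ and every $n\ge0$,*
$$E_n(f)\le \frac{C}{n+1}\,E_{n-1}(Df).$$

*Proof.* The symmetric matrix $M=I-xx^{\mathsf T}$ satisfies $0\le M\le I$ on $B$. For a polynomial vector field $G$ we have $x\cdot MG=w\,(x\cdot G)$. So (4) with $F=MG$ gives, for every polynomial $g$,
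$$\langle Dg,MG\rangle_\alpha=\langle g,\delta G\rangle_\alpha,\qquad \delta G:=2\alpha\,x\cdot G+D\cdot\big((x\cdot G)\,x\big)-D\cdot G.\tag{6}$$
The operator $\delta$ raises degrees by at most one. Hence $L=\delta D$ preserves each $\Pi_k$. By (6), $L$ is symmetric for $\langle\cdot,\cdot\rangle_\alpha$, so it also preserves each $V_k^\alpha$. By (3),
$$Lx^a=\mu_ax^a-\sum_jD_j^2x^a,\qquad \mu_a=\Big(\sum_j[a_j]_j\Big)\Big(2\alpha+\sum_j[a_j+1]_j\Big).$$
The eigenvalues of $L$ on $V_k^\alpha\cong\Pi_k/\Pi_{k-1}$ are therefore the numbers $\mu_a$ with $|a|=k$.

Both factors of $\mu_a$ equal $|a|+O(1)$. Both are positive for $a\ne0$, because $[k]_j>0$ for $k\ge1$, $[k]_j\ge2$ for $k\ge2$, and $2\alpha>-2$. Hence $\mu_a\ge c|a|^2$.

Now let $g=f-S_nf$. It is a finite sum of components in the spaces $V_k^\alpha$ with $k\ge n+1$, so
$$c(n+1)^2\|g\|_\alpha^2\le\langle g,Lg\rangle_\alpha=\langle Dg,MDg\rangle_\alpha .$$
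By (6), $\langle Dg,MG\rangle_\alpha=0$ for every field $G\in\Pi_{n-1}$. The field $R=Df-S_{n-1}Df$ differs from $Dg$ by such a field. Pythagoras' theorem for the form $\langle\cdot,M\,\cdot\rangle_\alpha$ then gives
$$\langle Dg,MDg\rangle_\alpha\le\langle R,MR\rangle_\alpha\le\|R\|_\alpha^2=E_{n-1}(Df)^2.\qquad∎$$

Lemmas 2–4 extend entrywise to arrays, with the same constants.

**Proof of Theorem 1.** Suppose first that $u$ is a polynomial and $N\ge l$. Put $z=u-S_Nu$. Fix $1\le k\le r$, let $n=N-k$, and define
$$g=D^ku-S_nD^ku,\qquad q=g-D^kz=D^kS_Nu-S_nD^ku\in\Pi_n.$$

Since $z\perp_\alpha\Pi_N$, applying Lemma 2 $k$ times gives $D^kz\perp_{\alpha+k}\Pi_n$. So $q$ is the orthogonal projection of $g$ onto $\Pi_n$ in $L^2_{\alpha+k}$. In particular,
$$\|q\|_{\alpha+k}\le\|g\|_{\alpha+k}\le\|g\|_\alpha .$$
Also, $g\perp_\alpha\Pi_n$ and $w^k\Pi_{n-2k}\subset\Pi_n$, so $g\perp_{\alpha+k}\Pi_{n-2k}$. Its projection inherits this property:
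$$q\perp_{\alpha+k}\Pi_{n-2k}.$$

Apply Lemma 3 with $m=2k$ for $\beta=\alpha+k-1$. Apply it with $m=n+1$ for the $k-1$ values $\beta=\alpha,\dots,\alpha+k-2$. Since $n+1\le N$, we get
$$\|q\|_\alpha\le CN^{k-1}\|q\|_{\alpha+k-1}\le CN^{k-1/2}\|q\|_{\alpha+k}\le CN^{k-1/2}\|g\|_\alpha .$$
Now $D^kz=g-q$ and $\|g\|_\alpha=E_{N-k}(D^ku)$. Using Lemma 4 $l-k$ times, we conclude that
$$\|D^kz\|_\alpha\le CN^{k-1/2}E_{N-k}(D^ku)\le CN^{2k-1/2-l}E_{N-l}(D^lu).$$
Lemma 4 also gives $\|z\|_\alpha=E_N(u)\le CN^{-l}E_{N-l}(D^lu)$. Summing over $0\le k\le r$ proves (2), and hence (1), for polynomials $u$ and $N\ge l$.

For each fixed $N$, the map $S_N\colon L^2_\alpha\to H^r$ is bounded, because all norms on $\Pi_N$ are equivalent. This gives (1) for the finitely many $N<l$. It also shows that both sides of (1) and (2) are continuous in $u\in H^l$.

It remains to check that polynomials are dense in $H^l$. The formula
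$$D_jf(x)=\partial_jf(x)+\frac{\gamma_j}2\int_{-1}^1(\partial_jf)(x_1,\dots,tx_j,\dots,x_d)\,dt$$
shows that $D_j\colon C^k(\overline B)\to C^{k-1}(\overline B)$ is bounded. Hence $\|f\|_{H^l}\le C\|f\|_{C^l(\overline B)}$. Polynomials are dense in $C^l(\overline B)$, so they are dense in $H^l$. ∎

## 3. Supplement: the exponent is always sharp

Sharpness was known for $r=l=1$ [1, Theorem 5.4], for $r=1$ on the disk with $\gamma=0$ [4], and for $r=l$ on the interval with Jacobi weights [11]. For the disk with $\gamma=0$, sharpness for all $r\le l$ was conjectured in [4] on numerical evidence; see also [5, §4]. The next result confirms that conjecture.

**Theorem 2.** *Let $1\le r\le l$. For every sufficiently large $N$ there is a polynomial $u$ of degree $N+1$ such that*
$$\|u-S_Nu\|_{H^r}\ge c\,N^{2r-1/2-l}\,\|u\|_{H^l}.$$

We use three classical facts about the Jacobi polynomials $P_m^{(A,b)}$, for fixed $A,b>-1$ and large $m$ [10, (4.21.6), (4.3.3) and Theorem 8.1.1].

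* **(J1)** The leading coefficient is $2^{-m}\binom{2m+A+b}{m}$.
* **(J2)** $\int_{-1}^1P_m^{(A,b)}(y)^2(1-y)^A(1+y)^b\,dy\le C/m$.
* **(J3)** $m^{-A}P_m^{(A,b)}(\cos(\theta/m))\to(\theta/2)^{-A}J_A(\theta)$ locally uniformly in $\theta$. The limit equals $1/\Gamma(A+1)$ at $\theta=0$. Hence $P_m^{(A,b)}\ge cm^A$ on $[1-cm^{-2},1]$.

*Proof.* **Step 1: polynomials in $x_1$.** Let $p_n^\beta$ be the unique element of $x_1^n+\Pi_{n-1}$ with $p_n^\beta\perp_\beta\Pi_{n-1}$. Put $A_\beta=\beta+\sum_{j\ge2}(\gamma_j+1)/2$. By scaling, the integral of $x^aw^\beta h$ over $x_2,\dots,x_d$ is a constant multiple of
$$x_1^{a_1}(1-x_1^2)^{(|a|-a_1)/2}\cdot|x_1|^{\gamma_1}(1-x_1^2)^{A_\beta}.$$
The constant is zero unless $a_2,\dots,a_d$ are all even, in which case the first factor is a polynomial of degree $|a|$. It follows that $p_n^\beta$ is the monic orthogonal polynomial of degree $n$ in $x_1$ for the weight $|x_1|^{\gamma_1}(1-x_1^2)^{A_\beta}$.

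Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and put $b=\varepsilon+(\gamma_1-1)/2$. The substitution $y=2x_1^2-1$ and (J1) give
$$p_n^\beta=\binom{2m+A_\beta+b}{m}^{-1}x_1^\varepsilon\,P_m^{(A_\beta,b)}(2x_1^2-1).$$
The ratio of the binomial coefficients for $\beta=\alpha$ and $\beta=\alpha+l$ tends to $2^{-l}$. With $A=A_\alpha$, facts (J2) and (J3) therefore give, for large $n$,
$$\frac{\|p_n^{\alpha+l}\|_\alpha^2}{\|p_n^\alpha\|_\alpha^2}\ge cm\int_{1-cm^{-2}}^1m^{2A+2l}(1-y)^A\,dy\ge c\,n^{2l-1}.\tag{7}$$

**Step 2: the case $r=l$.** Let $n=N+1-l$. By (3), there is a polynomial $v$ in $x_1$, of degree $N+1$, with $D_1^lv=p_n^\alpha$. All other entries of $D^lv$ vanish. Put $u=v-S_lv$. Estimate (2), applied to $v$ with both $N$ and $r$ replaced by $l$, gives
$$\|u\|_{H^l}\le C\|p_n^\alpha\|_\alpha .$$
Let $z=u-S_Nu=v-S_Nv$. Then $D_1^lz\in x_1^n+\Pi_{n-1}$, and $D_1^lz\perp_{\alpha+l}\Pi_{n-1}$ by Lemma 2. Hence $D_1^lz=p_n^{\alpha+l}$, and (7) yields
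$$\|D^lz\|_\alpha\ge cN^{l-1/2}\|u\|_{H^l}.\tag{8}$$

**Step 3: the case $r<l$.** In the notation of Lemma 4, we have $M\ge wI$ and $\mu_a\le C|a|^2$. With Lemma 3, these give the Markov inequality
$$\|Dp\|_\alpha^2\le CN^2\|Dp\|_{\alpha+1}^2\le CN^2\langle p,Lp\rangle_\alpha\le CN^4\|p\|_\alpha^2\qquad(p\in\Pi_{N+1}).$$
Since $z\in\Pi_{N+1}$, we obtain $\|D^lz\|_\alpha\le CN^{2(l-r)}\|D^rz\|_\alpha$. Combining this with (8) proves the theorem. ∎

## References

Numbered items refer to the arXiv version where one is listed.

1. G. A. Benavides and L. E. Figueroa, *Orthogonal polynomial projection error in Dunkl–Sobolev norms in the ball*, J. Approx. Theory 261 (2021), 105495; arXiv:2002.01638.
2. C. Canuto and A. Quarteroni, *Approximation results for orthogonal polynomials in Sobolev spaces*, Math. Comp. 38 (1982), 67–86.
3. C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables*, 2nd ed., Cambridge University Press, 2014.
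4. L. E. Figueroa, *Orthogonal polynomial projection error measured in Sobolev norms in the unit disk*, Constr. Approx. 46 (2017); arXiv:1503.04485.
5. L. E. Figueroa, *Orthogonal polynomial projection error measured in Sobolev norms in the unit ball*, J. Approx. Theory 220 (2017); arXiv:1607.00930.
6. L. E. Figueroa and B. Sandoval-León, *Jacobi-weighted $L^2$ Markov inequality on the simplex*, arXiv:2611.35982 (2026).
7. B.-Y. Guo, *Gegenbauer approximation in certain Hilbert spaces and its applications to singular differential equations*, SIAM J. Numer. Anal. 37 (2000), 621–645.
8. G. Kerkyacharian, P. Petrushev and Y. Xu, *Gaussian bounds for the weighted heat kernels on the interval, ball and simplex*, arXiv:1801.07325 (2018).
9. M. A. Piñar and Y. Xu, *Best polynomial approximation on the unit ball*, IMA J. Numer. Anal. 38 (2018); arXiv:1609.05515.
10. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
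11. Y. Xu, *Approximation by polynomials in Sobolev spaces with Jacobi weight*, J. Fourier Anal. Appl. 24 (2018); arXiv:1608.04114.
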